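# Exact Threshold on the Coupling Strengths for Synchronization in Directed Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the coupling strengths in a network of identical maps or ordinary differential equations can depart from an undirected pattern before large networks cease to synchronize. Let each directed strength lie between $a$ and $b$ times the normalized weight of an undirected network whose second eigenvalue is at most $\mu$, and put $k=\frac12\ln(b/a)$. We prove that the transversal eigenvalues stay away from the imaginary axis, uniformly in size and topology, if and only if
$$\mu\,\max_{\xi}\Big[\cosh k\cosh\xi-\frac{\sinh k}{k}\,\xi\sinh\xi\Big]<1 .$$
For small $\mu$ we also enclose these eigenvalues in an explicit disc whose dependence on $\mu$ has optimal order. Together with the master stability function, the results constrain the individual strengths in sparse networks, where Gershgorin conditions fail.

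---

The master stability function [1] reduces the stability of a synchronized state to the position of the eigenvalues of the coupling matrix. Chen, Rangarajan and Ding [2] used Gershgorin discs to turn this into inequalities on the coupling strengths, and related them to earlier bounds for symmetric coupling [3]. Their inequalities are only sufficient. As shown below, they never certify synchronized chaos in a large regular network of bounded degree with comparable link strengths. Finer spectral regions are known when all pairs of nodes obey the same bounds [4,5]. Quadratic Lyapunov functions [6,7] do reach sparse directed networks, but their estimates involve the node imbalances or the left null vector of the coupling matrix. The theory of time-dependent Markov chains likewise needs control of the invariant measure [8], which a bounded asymmetry on each link can distort by factors that grow with the network. The closest result we know is that of Olesker-Taylor, Sauerwald and Sylvester [9], for static reversible reweightings of a $D$-regular graph in which adjacent weights differ by a factor at most $\beta$. There the spectral gap survives if $\beta\le1+(1-\mu)/32$ and can collapse if $\beta\ge2D$.

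Here we find the exact threshold for arbitrary directed weights, with no assumption of reversibility or node balance. The contraction estimates behind it also hold for time-dependent coupling. The proof borrows the $K$-functional of interpolation theory [10] and the rearrangement curve of Lovász and Simonovits [11]. It treats tails and bulk separately, as in Harris' theorem [12]. Norms with exponents other than 2 have been used for biased walks in [9,13].

***Coupled Maps.*** Consider
$$\mathbf x^i(n+1)=\mathbf f(\mathbf x^i(n))+\sum_{j=1}^N G_{ij}\mathbf H(\mathbf x^j(n)),\qquad \sum_jG_{ij}=0, \tag{1}$$
where the factor $1/N$ of Ref. [2] is absorbed into $G$. Let $\Omega$ be the set of complex $\lambda$ for which $\mathbf u(n+1)=(D\mathbf f+\lambda D\mathbf H)\mathbf u(n)$, taken along the synchronized orbit, has only negative Lyapunov exponents. The transversal eigenvalues are those of $G$ acting on vectors modulo constants. The synchronized state is linearly stable exactly when they all lie in $\Omega$ [1,2].

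We compare $G$ with an undirected network having weights $A_{ij}=A_{ji}\ge0$, loops allowed. Put
$$d_i=\sum_jA_{ij}>0,\qquad P_{ij}=A_{ij}/d_i,\qquad \pi_i=d_i\Big/\sum_jd_j,\qquad Q_{ij}=\pi_iP_{ij}=Q_{ji}.$$
The eigenvalues of $P$ are $1=\mu_1\ge\mu_2\ge\dots\ge\mu_N$. Fix $0\le\mu<1$ and $0<a<b$. Let $\mathcal G(\mu,a,b)$ consist of all coupling matrices, of any size, such that
$$aP_{ij}\le G_{ij}\le bP_{ij}\qquad(i\ne j) \tag{2}$$
for some $P$ with $\mu_2\le\mu$. The strengths $G_{ij}$ and $G_{ji}$ may be chosen independently.

For $w\in\mathbb R^N$ write $\langle w\rangle=\sum_i\pi_iw_i$, $\|w\|_r=\langle|w|^r\rangle^{1/r}$ and $\operatorname{osc}w=\max w-\min w$. Products and powers of vectors are taken entrywise. The bound on $\mu_2$ gives
$$\sum_{i,j}Q_{ij}v_iv_j\le\mu\|v\|_2^2+(1-\mu)\langle v\rangle^2. \tag{3}$$
For a set $S$ of nodes with $\pi(S)=u$, taking $v=1_S$ yields the left inequality in
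$$(1-\mu)u(1-u)\le\sum_{i\in S,\,j\notin S}Q_{ij}\le\min(u,1-u). \tag{4}$$
The right one holds because $Q$ has row and column sums $\pi_i$.

For $r\ge2$ and $\Theta>0$ we measure the distance from synchrony by
$$V(w)=\min_y\big\{\operatorname{osc}(w-y)+\Theta\|y\|_r\big\}. \tag{5}$$
This is a seminorm that vanishes exactly on the constants. If $w-y$ is confined to $[c_-,c_+]$, the best choice is $y=y^+-y^-$, where $y^+=(w-c_+)_+$ and $y^-=(c_--w)_+$. From now on $c_\pm$ are optimal levels and $\Delta=c_+-c_-$, so that $V(w)=\Delta+\Theta\|y\|_r$.

Raising $c_+$ or lowering $c_-$ cannot decrease this sum. Differentiation therefore gives
$$\langle(y^\pm)^{r-1}\rangle\le\|y\|_r^{r-1}/\Theta. \tag{6}$$
If $\Delta>0$ we may also lower $c_+$ by a small $\eta$, which increases $\|y\|_r$ by at most $\eta\,\pi\{w>c_+-\eta\}^{1/r}$. Arguing in the same way for $c_-$, we find
$$\pi\{w\ge c_+\}\ge\Theta^{-r},\qquad \pi\{w\le c_-\}\ge\Theta^{-r}\qquad(\Delta>0). \tag{7}$$

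Our first bound assumes that $|\mu_i|\le\mu$ for all $i\ge2$, and uses $r=2$. The matrix $E$ defined by $Ew=Pw-\langle w\rangle$ then satisfies $\|Ew\|_2\le\mu\|w\|_2$. Write
$$G+bI=aP+(b-a)B .$$
By Eq. (2), $B$ is a stochastic matrix with $B\le I+P$ entrywise. Since $E$ annihilates constants,
$$V(Pw)\le\Theta\|Ew\|_2\le\Theta\mu\big(\tfrac12\Delta+\|y\|_2\big).$$

To estimate $V(Bw)$, note that $\operatorname{osc}B(w-y)\le\Delta$ and
$$0\le By^\pm\le y^\pm+|Ey^\pm|+\langle y^\pm\rangle .$$
Clip $By$ to the interval $[-\langle y^-\rangle,\langle y^+\rangle]$. By Eq. (6), the clipped part has oscillation at most $2\|y\|_2/\Theta$. The remainder is bounded entrywise by $|y|+\max(|Ey^+|,|Ey^-|)$, so its norm is at most $(1+\mu)\|y\|_2$. Adding the contributions of $P$ and $B$ gives
$$V\big((G+bI)w\big)\le\Big[b-a+\frac{a\mu\Theta}{2}\Big]\Delta+\Big[b-a+b\mu+\frac{2(b-a)}{\Theta^2}\Big]\Theta\|y\|_2 .$$

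With $\nu$ as defined below and $\Theta=2\nu/(a\mu)$, both brackets are at most $b-a+\nu$. Thus $G+bI$ has norm at most $b-a+\nu$ modulo constants, and every transversal eigenvalue satisfies
$$|\lambda+b|\le b-a+\nu,\qquad \nu=b\mu+\Big[\tfrac12(b-a)a^2\mu^2\Big]^{1/3}. \tag{8}$$
The case $\mu=0$ follows by letting $\mu\to0$.

***Coupled ODE's.*** For the system
$$\dot{\mathbf x}^i=\mathbf F(\mathbf x^i)+\sum_jG_{ij}\mathbf H(\mathbf x^j) \tag{9}$$
the zone $\Omega$ is defined by $\dot{\mathbf u}=(D\mathbf F+\lambda D\mathbf H)\mathbf u$, and Eq. (8) applies unchanged. That disc excludes the origin only when $\nu<a$. To reach the true threshold we study the flow $\dot w=Gw$, assuming only $\mu_2\le\mu$.

Put $k=\frac12\ln(b/a)$ and
$$m(\xi)=\cosh k\cosh\xi-\frac{\sinh k}{k}\,\xi\sinh\xi,\qquad \Lambda(k)=\max_\xi m(\xi). \tag{10}$$
The function $m$ is even, and
$$m'(\xi)=\frac{\sinh k}{k}\,\sinh\xi\,\big(k\coth k-1-\xi\coth\xi\big).$$
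Its maxima are therefore at $\pm\xi_*$, where $\xi_*=0$ if $k\coth k\le2$, and otherwise $\xi_*\coth\xi_*=k\coth k-1$. In both cases $0\le\xi_*<k$, and
$$\Lambda(k)=\begin{cases}\cosh k,& k\coth k\le2,\\[4pt] \dfrac{\sinh k}{k}\Big(\cosh\xi_*+\dfrac{\xi_*}{\sinh\xi_*}\Big),& k\coth k>2.\end{cases} \tag{11}$$
We now assume $\mu\Lambda<1$ and construct a contracting seminorm in three steps.

*(i) An inequality for one link.* For $z\ge0$ let
$$p=\frac{e^z}{2\cosh z},\qquad q=1-p,\qquad g=\sqrt{ab}\,\frac{k}{\sinh k}\le b .$$
The addition formula for $\cosh$ gives $m(z-k)=\cosh z-k^{-1}\sinh k\;z\sinh(z-k)$. Hence
$$z(ap-bq)=\sqrt{ab}\,\frac{z\sinh(z-k)}{\cosh z}=g\Big(1-\frac{m(z-k)}{\cosh z}\Big)\ge g\,(1-\Lambda\operatorname{sech}z), \tag{12}$$
with equality at $z=k\pm\xi_*$. We need the following perturbed form, valid for $0<s\le1$:
$$e_s(z):=ap\,(1-e^{-sz})-bq\,(e^{sz}-1)\ge s\big[g(1-\Lambda\operatorname{sech}z)-3bs\big]. \tag{13}$$

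To prove it, set $z_1=2k+2$ and $\hat z=\min(z,z_1)$. We have
$$1-e^{-sz}\ge s\hat z-\tfrac12s^2z_1^2,\qquad e^{sz}-1\le sz+s^2e^z .$$
Since $qe^z\le\frac12$ and $\frac12az_1^2\le2ae^{2k}=2b$, it follows that
$$e_s(z)/s\ge ap\hat z-bqz-3bs .$$
For $z\le z_1$, Eq. (12) finishes the proof. For $z\ge z_1$, the quantity $apz_1-bqz$ increases with $z$, because $p$ increases and $zq$ decreases for $z\ge1$. Its value at $z_1$ is at least $g$ by Eq. (12). Indeed $m(k+2)\le0$, since $(k+2)\tanh(k+2)\ge k+1\ge k\coth k$. This proves Eq. (13).

*(ii) Decay of the tails.* Choose
$$\sigma=g(1-\mu\Lambda)>0,\qquad s=\frac{\sigma}{6b},\qquad r=\frac2s,\qquad \Theta=\frac{8(sg\Lambda+b)}{s\sigma}>2 .$$
Let $\phi$ be a positive vector and $v=\phi^{r/2}$. Then
$$-\langle\phi^{r-1}G\phi\rangle=\sum_{i,j}\pi_iG_{ij}\phi_i^{r-1}(\phi_i-\phi_j).$$
Take a pair with $v_i/v_j=e^z\ge1$. By Eq. (2), its two terms add up to at least
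$$Q_{ij}(\phi_i-\phi_j)(a\phi_i^{r-1}-b\phi_j^{r-1})=Q_{ij}(v_i^2+v_j^2)\,e_s(z).$$
Moreover $\operatorname{sech}z=2v_iv_j/(v_i^2+v_j^2)$. We sum Eq. (13) over all pairs, including $i=j$, where $e_s(0)=0$. Using Eq. (3), we obtain
$$-\langle\phi^{r-1}G\phi\rangle\ge s\Big[(g-3bs)\|v\|_2^2-g\Lambda\sum_{i,j}Q_{ij}v_iv_j\Big]\ge s\Big[\frac\sigma2\|\phi\|_r^r-g\Lambda\langle\phi^{r/2}\rangle^2\Big]. \tag{14}$$
By continuity this holds for all $\phi\ge0$.

We apply Eq. (14) to $y^+$ and $y^-$. Jensen's inequality and Eq. (6) give
$$\langle(y^\pm)^{r/2}\rangle^2\le\langle(y^\pm)^{r-1}\rangle^{r/(r-1)}\le\|y\|_r^r/\Theta .$$
The cross terms $\langle(y^\pm)^{r-1}Gy^\mp\rangle$ are nonnegative, because the two supports are disjoint. Hence
$$\langle\operatorname{sgn}(y)|y|^{r-1}Gy\rangle\le-s\Big(\frac\sigma2-\frac{2g\Lambda}{\Theta}\Big)\|y\|_r^r .$$

Let a dot denote the one-sided derivative at $w$ in the direction $Gw$. For small $\eta>0$ the matrix $I+\eta G$ is stochastic and does not increase the oscillation. Using $y+\eta Gy$ as a trial vector in Eq. (5) therefore gives
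$$\dot V\le-\big(\tfrac12s\sigma\Theta-2sg\Lambda\big)\|y\|_r. \tag{15}$$

*(iii) Decay of the bulk.* Equation (15) gives no decay when $y=0$, so a second seminorm is needed. Put
$$u_0=\Theta^{-r},\qquad \kappa=1+\frac{2b}{a(1-\mu)},\qquad \omega(u)=\min\Big\{1,\Big[\frac{u_0(1-u)}{(1-u_0)u}\Big]^{\kappa}\Big\}.$$
For $u>u_0$ we have $[u(1-u)\omega]'=(1-2u-\kappa)\omega\le-(\kappa-1)\omega$. Thus $u(1-u)\omega(u)$ decreases there, and
$$\int_u^1\omega\le\frac{u(1-u)\,\omega(u)}{\kappa-1}\qquad(u\ge u_0). \tag{16}$$

An ordering of the nodes divides $[0,1]$ into consecutive intervals of lengths $\pi_i$. Let $\bar\omega_i$ be the mean of $\omega$ on the interval of node $i$. Define $L(w)$ as the maximum of $\langle\bar\omega w\rangle$ over all orderings. Since $\omega$ is nonincreasing, any ordering that lists the entries of $w$ in decreasing order attains the maximum.

It follows that $\tilde L(w)=L(w)+L(-w)$ is a seminorm vanishing on the constants. From $c_--y^-\le w\le c_++y^+$ and $0\le\omega\le1$ we get
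$$0\le\tilde L(w)\le\Delta+\langle|y|\rangle\le V(w).$$

The ordering that sorts $w+\eta Gw$ for all small $\eta>0$ also sorts $w$. For this ordering,
$$\dot L=\langle\bar\omega\,Gw\rangle=\int\langle\bar\omega\,G1_{S_c}\rangle\,dc,\qquad S_c=\{w>c\}.$$
Each $S=S_c$ is an initial segment of the ordering. With $u=\pi(S)$,
$$\langle\bar\omega\,G1_S\rangle\le\sum_{i\in S,\,j\notin S}Q_{ij}(b\bar\omega_j-a\bar\omega_i).$$
By Eq. (4), this is always at most $b\min(u,1-u)$. The levels $c$ outside $[c_-,c_+]$ therefore contribute at most $b\langle|y|\rangle$.

For $c_-<c<c_+$, Eq. (7) gives $u_0\le u\le1-u_0$. Equations (4) and (16) then bound the same sum by
$$b\int_u^1\omega-a(1-\mu)u(1-u)\omega(u)\le-\tfrac12a(1-\mu)u(1-u)\omega(u)\le-\tfrac12a(1-\mu)u_0^{2\kappa+1}.$$
Adding the corresponding estimate for $-w$, we find
$$\dot{\tilde L}\le2b\|y\|_r-a(1-\mu)u_0^{2\kappa+1}\Delta. \tag{17}$$

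Now let $U=V+\tilde L$, so that $V\le U\le2V$. Our choice of $\Theta$ makes $2sg\Lambda+2b=s\sigma\Theta/4$. The sum of Eqs. (15) and (17) therefore gives
$$\dot U\le-\gamma U,\qquad \gamma=\tfrac12\min\Big\{\tfrac14s\sigma,\;a(1-\mu)\,\Theta^{-r(2\kappa+1)}\Big\}>0. \tag{18}$$

The constant $\gamma$ depends only on $\mu$, $a$ and $b$, and it scales linearly with $(a,b)$. Since $U$ is a norm modulo constants, every transversal eigenvalue has $\operatorname{Re}\lambda\le-\gamma$. Gershgorin's theorem adds $|\lambda+b|\le b$. For both maps and ODEs, the synchronized state is thus stable under either of the following conditions.

1. $G\in\mathcal G(\mu,a,b)$ with $\mu\Lambda(k)<1$, and $\Omega$ contains the set $\{|\lambda+b|\le b,\ \operatorname{Re}\lambda\le-\gamma\}$.
2. Equation (2) holds with $|\mu_i|\le\mu$ for $i\ge2$, and $\Omega$ contains the disc of Eq. (8).

The seminorms $V$ and $U$ depend on the network only through $\pi$. The contraction estimates therefore remain valid when $G$, and even $P$, vary arbitrarily in time with $\pi$ fixed.

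***Optimality.*** Suppose now that $\mu\Lambda\ge1$. We construct static networks in $\mathcal G(\mu,a,b)$ with real transversal eigenvalues arbitrarily close to zero.

Let $z_\pm=k\pm\xi_*$, which lie in $(0,2k)$. Choose probabilities $\rho_\pm$ proportional to $\cosh z_\pm/z_\pm$. The second expression in Eq. (12) has mean zero under $\rho$, and Eq. (12) is an equality at both points. Hence
$$\sum_\pm\rho_\pm\operatorname{sech}z_\pm=1/\Lambda\le\mu .$$
Fix $s\in(0,1]$. Since $e_s(z)<sz(ap-bq)$ for $z>0$, we also have $\sum_\pm\rho_\pm e_s(z_\pm)<0$. We can therefore increase $z_\pm$ slightly to integer multiples $n_\pm\delta<2k$ of a common step $\delta$, so that
$$\sum_\pm\rho_\pm\operatorname{sech}z_\pm<\mu,\qquad \sum_\pm\rho_\pm e_s(z_\pm)<0. \tag{19}$$

Take a hub $0$ and two mirror-image arms $1,\dots,n$ and $-1,\dots,-n$. From an arm node, $P$ moves outward by $n_\pm$ sites with probability $\rho_\pm q(z_\pm)$, and inward by $n_\pm$ sites with probability $\rho_\pm p(z_\pm)$. An inward step that would leave the arm ends at the hub. An outward step that would leave the arm becomes a loop.

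Since $q/p=e^{-2z}$, the weights $A_{ij}=d_iP_{ij}$ with $d_i=e^{-2\delta|i|}$ are symmetric on the arms. Complete them by $A_{0i}=A_{i0}$ and a loop $A_{00}$.

The matrix $P$ is similar to the symmetric matrix $A_{ij}/\sqrt{d_id_j}$. In its block on the arms, each step contributes $\rho_\pm\sqrt{pq}=\frac12\rho_\pm\operatorname{sech}z_\pm$. A loop replacing a step contributes $\rho_\pm q$, which is smaller. By Eq. (19), this nonnegative block has row sums below $\mu$, and hence norm below $\mu$. As $A_{00}\to\infty$, the whole matrix tends to the direct sum of this block and the number 1. For large $A_{00}$ we thus have $|\mu_i|\le\mu$ for all $i\ge2$.

Set $G_{ij}=bP_{ij}$ for $|j|>|i|$ and $G_{ij}=aP_{ij}$ for $|j|<|i|$. The odd vectors, $w_{-i}=-w_i$, form an invariant subspace that contains no nonzero constant. On it, $G$ acts as an $n\times n$ matrix $G'$ with nonnegative off-diagonal entries.

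Test $G'$ on the positive vector $w_i=e^{s\delta i}-1$. At a node with no missing outward step,
$$(G'w)_i\ge-e^{s\delta i}\sum_\pm\rho_\pm e_s(z_\pm)>0 .$$
Here we used that redirecting a step to the hub replaces a value $e^{s\delta j}-1\le0$ by zero. At the remaining nodes, the missing steps cost at most $b(e^{2ks}-1)e^{s\delta i}$. For large $n$ these nodes satisfy $e^{s\delta i}\le2w_i$. Hence
$$G'w\ge-2b(e^{2ks}-1)\,w .$$
By the Perron–Frobenius theorem, $G'$ has a real eigenvalue in $[-2b(e^{2ks}-1),0]$. Letting $s\to0$ completes the construction.

The examples can also be given a symmetric $P$. The inequalities (19) are strict, so $e^\delta$, $\rho_\pm$ and $A_{00}$ may be taken rational. Replace node $i$ by a number of copies proportional to $\pi_i$, and divide each input evenly among the copies of its source. Give links between copies of the same node the factor $\sqrt{ab}$. This adds only zero eigenvalues to $P$ and preserves the small eigenvalue of $G$.

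We have proved the main result:

> The transversal eigenvalues of all matrices in $\mathcal G(\mu,a,b)$ lie in a common half plane $\operatorname{Re}\lambda\le-\gamma<0$ if and only if $\mu\Lambda(k)<1$.

In particular, suppose that $\Omega$ contains a left half plane and misses a neighborhood of the origin. Then one overall coupling gain stabilizes every network in the class if and only if $\mu\Lambda(k)<1$.

The two branches of Eq. (11) meet at $k\approx1.915$, where $b/a\approx46$ and $1/\Lambda=\mu_0\approx0.288$. For large $k$ we have $\xi_*=k-1+o(1)$ and $\Lambda\sim e^{2k-1}/(4k)$. The critical ratio of strengths is therefore
$$\Big(\frac ba\Big)_c=\frac{1+\sqrt{1-\mu^2}}{1-\sqrt{1-\mu^2}}\quad(\mu\ge\mu_0),\qquad \Big(\frac ba\Big)_c\sim\frac{2e}{\mu}\ln\frac1\mu\quad(\mu\to0). \tag{20}$$
On the second branch, the extremal networks carry a circulation through links of two different lengths. This lowers the threshold far below the value $4/\mu^2$ suggested by the first formula.

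The exponent $2/3$ of $\mu$ in Eq. (8) is also optimal. Put
$$\nu_1=[(b-a)a^2\mu^2]^{1/3},\qquad \theta=\frac{\nu_1}{2(b-a)},$$
with $\mu$ small. Take two light nodes with $\pi_i=\theta$ and two heavy nodes with $\pi_i=\frac12-\theta$. In each pair, give the nodes the signs $\epsilon_i=\pm1$. Let $P_{ij}=\pi_j(1+\epsilon_i\epsilon_j\nu_1/a)$ between a light and a heavy node, and $P_{ij}=\pi_j$ otherwise. The nontrivial eigenvalues of $P$ are $0$ and $\pm\mu\sqrt{1-2\theta}$.

Use the factor $b$ for the input to each heavy node from the light node of the same sign, and the factor $a$ elsewhere. On odd vectors, as $\mu\to0$ with $a$ and $b$ fixed,
$$G+aI=\nu_1\left[\begin{pmatrix}0&1\\ \tfrac12&-\tfrac12\end{pmatrix}+o(1)\right].$$
So $G$ has the eigenvalue $-a+(\frac12+o(1))\nu_1$, while Eq. (8) allows at most $-a+(2^{-1/3}+o(1))\nu_1$.

***Examples.*** We first compare with the conditions of Ref. [2]. For some fixed node $l$, they require $\Omega$ to contain, for every $i\ne l$, the disc with center $G_{ii}-G_{li}$ and radius $\sum_{j\ne i}|G_{ji}-G_{li}|$.

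Let $P$ be the simple random walk on a $D$-regular graph, and let $i$ be a neighbor of $l$. The radius is then at least $(N-1-D)a/D$, and the center is within $b+b/D$ of the origin. Once $N>(D+1)(1+b/a)$, this disc contains the origin, whatever $l$ is chosen. For a chaotic state the origin lies outside $\Omega$, so all of those conditions fail. Conditions 1 and 2 above do not involve $N$.

The reweightings of Ref. [9] satisfy Eq. (2) with $a=1/\beta$ and $b=\beta$. For $\mu\ge\mu_0$, our criterion extends their range from $\beta\le1+(1-\mu)/32$ to $\beta<(1+\sqrt{1-\mu^2})/\mu$.

A reference network can also be read off from $G$ itself. Suppose that the strengths are nonnegative and $G_{ij}\le e^{2k}G_{ji}$ for all $i\ne j$. Let the undirected network with weights $\sqrt{G_{ij}G_{ji}}$ have algebraic connectivity $\lambda_2$ and largest weighted degree $d$. Adding loops to make every degree equal to $d$ gives Eq. (2) with $a=de^{-k}$, $b=de^k$ and $\mu_2=1-\lambda_2/d$. The criterion becomes
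$$\lambda_2/d>1-1/\Lambda(k). \tag{21}$$
The right side equals $1-\operatorname{sech}k$ for asymmetries $e^{2k}\le46$. The examples with symmetric $P$ show that it cannot be lowered.

Next take coupled ODEs with $\mathbf H(\mathbf x)=\mathbf x$, and let $h_{\max}>0$ be the largest Lyapunov exponent of a single node. The zone is $\operatorname{Re}\lambda<-h_{\max}$ [2]. Conditions 1 and 2 give stability when, respectively,
$$\gamma>h_{\max}\qquad\text{or}\qquad a>h_{\max}+\nu. \tag{22}$$
The propagator of the linearized network is the tensor product of the single-node propagator with that of $\dot w=Gw$. Hence Eq. (22) also holds for time-dependent coupling. For all-to-all coupling, $P_{ij}=1/N$ and $\nu=0$, which recovers the bound $NG_{ij}>h_{\max}$ of Ref. [3].

For comparison, consider the usual variance estimate. Write $G$ as $\frac12(a+b)(P-I)$ plus a remainder, and apply the Cauchy–Schwarz inequality. This gives the decay rate
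$$\tfrac12(a+b)(1-\mu)-\tfrac12(b-a)\sqrt{2(1-\mu)}$$
whenever this number is positive. It is useful for weak asymmetry, but it never certifies $b/a\ge3+2\sqrt2$, however small $\mu$ is. With $\mu=0.01$ and $b=20a$, Eq. (8) still gives a rate above $0.7a$.

Finally take coupled maps with $\mathbf H=\mathbf f$, for which the zone is $|1+\lambda|<e^{-h_{\max}}$ [2]. Let $b<1$. Condition 2 gives stability when
$$a>1-e^{-h_{\max}}+\nu, \tag{23}$$
again for time-dependent coupling as well. This extends the lower bound of Ref. [3] to sparse directed networks.

In condition 1, the inequality $|\lambda+b|\le b$ implies $|1+\lambda|^2\le1+2(1-b)\operatorname{Re}\lambda$. Static coupling is therefore stable when $1-2(1-b)\gamma<e^{-2h_{\max}}$. By the construction above, some positive $h_{\max}$ is tolerated by the whole class if and only if $\mu\Lambda(k)<1$.

In summary, the inequality $\mu\Lambda(k)<1$ is necessary and sufficient for a synchronization margin that is independent of size and topology under the bounds (2). The threshold is exact for the class as a whole, and a particular network may tolerate more. The explicit rate in Eq. (18) is very small, and we do not claim that it is close to optimal. Equation (8) is the practical bound for well-connected networks. The conditions of Ref. [2] remain useful for dense networks with negative or one-way links, which Eq. (2) excludes.
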